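\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\VR}{\textit{VR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\ensuremath{\mathbf{A}}}
\newcommand{\B}{\ensuremath{\mathbf{B}}}

\begin{document}

\title{The first player's share in the discrete Voronoi game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the discrete Voronoi game, two players take turns claiming vertices of a graph for $t$ rounds, after which every vertex goes to the owner of the nearest claimed vertex. Gerbner, M\'esz\'aros, P\'alv\"olgyi, Pokrovskiy and Rote asked whether the first player can always secure a third of a tree. We show that she cannot, for any $t\ge5$: there are caterpillars on which her share is only $3/10+O(1/t)$. On graphs of treewidth $w$ her guaranteed share is of order $1/w$, for every $t$. We also settle two further problems left open by these authors. On a graph with $n$ vertices and maximum degree $\Delta$, the second player can always score $(n-1)/\Delta$, which is asymptotically sharp. In the biased game, where the players claim $a$ and $b$ vertices per round, the share that the first player can guarantee on all graphs is $0$ if $a\le b$, and it tends to $1/2$ with the number of rounds if $a>b$.
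\end{abstract}

\section{Introduction}

Suppose that two firms open shops in turn, and that every customer goes to the nearest shop. One firm has the first choice of location and the other has the last word. How much of the market can either of them be sure to keep? The \emph{Voronoi game} of Ahn, Cheng, Cheong, Golin and van Oostrum~\cite{ACCGO} is a basic model for this question. They analyzed it on a segment and on a circle; for the game in the plane see~\cite{CHLM,FM}.

The \emph{discrete Voronoi game} was introduced by Teramoto, Demaine and Uehara~\cite{TDU}. Its board is a connected graph $G$ with $n$ vertices, large enough for all moves to be made. In each of $t$ rounds, first \A\ (she) and then \B\ (he) claims a free vertex by putting a pebble on it. After the last round, each vertex gives one point to the player with the nearest pebble, or half a point to each player if there is a tie. Deciding the winner is PSPACE-complete in general~\cite{TDU}, but the outcome is known on large complete $k$-ary trees~\cite{TDU} and on paths~\cite{KSU}. Much of the later work concerns versions in which each player places all pebbles at once~\cite{BBDS,BKM,BW,M}.

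Gerbner, M\'esz\'aros, P\'alv\"olgyi, Pokrovskiy and Rote~\cite{GMPPR} turned from the winner to the size of the players' shares, which they measured as follows.

\begin{defi}
The \emph{Voronoi ratio} $\VR(G,t)$ is the score of \A\ under optimal play in the $t$-round game on $G$, divided by $n$.
\end{defi}

They showed that the ratio can be arbitrarily close to $0$ and to $1$, and that
\begin{equation}\label{half}
\VR(G,t)\ge \tfrac12\,\VR(G,1)
\end{equation}
for all $G$ and $t$. It follows that \A\ gets at least $1/4$ of every tree. For $t=2$ they proved that the best constant for trees is $1/3$, and for every $t\ge2$ they constructed trees whose ratio approaches $1/3$ or less. Their first open question is whether some trees come close to $1/4$, or whether $1/3$ can always be achieved. To our knowledge, neither bound has been improved since. Our main result, proved in Section~\ref{TreesSection}, refutes the second alternative. Recall that a \emph{caterpillar} is a path with leaves attached.

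\begin{thm}\label{Trees}
For every $t\ge3$ and $\eps>0$ there is a caterpillar $T$ with
$$\VR(T,t)<\frac{3t-4}{10t-16}+\eps .$$
\end{thm}

The fraction is smaller than $1/3$ for every $t\ge5$, and it tends to $3/10$. So the constant of the two-round game fails in longer games, even when the customers live along a single road. We do not determine the exact constant for trees, which now lies between $1/4$ and $3/10$.

In Section~\ref{TreewidthSection} we show that a constant share is guaranteed well beyond trees, and we find its order of magnitude in terms of the treewidth.

\begin{thm}\label{Treewidth}
Let $w,t\ge1$. Every graph $G$ of treewidth at most $w$ satisfies $\VR(G,t)\ge \frac1{4(w+1)}$. For every $\eps>0$ there is such a graph with $\VR(G,t)<\frac1w+\eps$.
\end{thm}

For instance, \A\ gets at least $1/12$ of every outerplanar or series-parallel graph, however long the game lasts.

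Section~\ref{DegreeSection} is about the guarantee of the second player. It was shown in~\cite{GMPPR} that on graphs of maximum degree $\Delta$ he gets a share of about $1/(2\Delta)$ at least, and that on some of them he gets no more than about $1/\Delta$. The gap was left open for $t\ge2$. We close it.

\begin{thm}\label{Degree}
If $G$ has $n$ vertices and maximum degree $\Delta\ge2$, then for every $t\ge1$
$$\VR(G,t)\le 1-\frac1\Delta+\frac1{n\Delta}.$$
\end{thm}

The last question of~\cite{GMPPR} concerns biased games. In the \emph{$(a:b)$ game}, each round consists of $a$ pebbles of \A\ followed by $b$ pebbles of \B. We write $\VR_{a:b}(G,t)$ for its Voronoi ratio. In Section~\ref{BiasSection} we prove that the share of \A\ jumps from nothing to one half as soon as the bias is in her favor, however slightly.

\begin{thm}\label{Bias}
Let $a,b,t\ge1$. If $a\le b$, then $\inf_G\VR_{a:b}(G,t)=0$. If $a>b$, then
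$$\frac12-\frac{17b}{(a-b)t}\ \le\ \inf_G \VR_{a:b}(G,t)\ \le\ \frac12 .$$
\end{thm}

The last two theorems rest on a common tool, which we set up first.

\section{General bounds on $\VR(G,t)$}\label{GeneralSection}

Inequality~\eqref{half} was proved in~\cite{GMPPR} by strategy stealing. We use a form of this method in which two games are played at once, on two copies of $G$ called \emph{boards}. One player, $Q$, follows the same optimal strategy on both boards. The other player, $P$, \emph{copies}: whenever $Q$ claims a vertex $y$ on one board, $P$ claims $y$ on the other board before $Q$ moves again. If $P$ already holds $y$ there, then the pebble is \emph{spare} and may be put on any free vertex. A copy is never blocked by $Q$. Indeed, if $Q$ held $y$ on the other board, then $P$ would have copied it earlier, and $y$ would not have been free.

When both games are over, we call a claimed vertex \emph{nearest to $x$} if its distance from $x$ is the smallest among all vertices claimed on either board.

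\begin{lem}\label{TwoBoards}
Suppose that $P$ holds a vertex nearest to $x$ on board $i$, and that every vertex nearest to $x$ held by $Q$ on board $i$ is held by $P$ on the other board. Then $x$ gives $P$ at least one point over the two boards.
\end{lem}

\begin{proof}
If $Q$ holds no nearest vertex on board $i$, then $P$ gets a full point there. Otherwise $P$ holds a nearest vertex on both boards and gets at least half a point on each.
\end{proof}

Write $H_v(x)=\{u\in V(G):\dist(u,x)<\dist(u,v)\}$. The next bound says that \B\ can secure half of what \emph{two} pebbles would take from the opening move of \A.

\begin{thm}\label{General}
Let $v$ be an optimal first move of \A\ in the $t$-round game on $G$. Then for all vertices $x,y\ne v$,
$$\VR(G,t)\le 1-\frac{|H_v(x)\cup H_v(y)|}{2n}.$$
\end{thm}

\begin{proof}
Let \A\ open with $v$ on both boards and continue optimally. Player \B\ claims $x$ on board~1. The following is then repeated $t-1$ times: \A\ moves on board~1, \B\ copies on board~2, \A\ moves on board~2, and \B\ copies on board~1. The uncopied vertex $v$ blocks no copy, because it is occupied on both boards. Now the first game is over, and \B\ has one move left on board~2. He claims $y$ there if it is free, and any vertex otherwise.

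Every vertex other than $v$ that \A\ holds on one board is held by \B\ on the other. Hence every claimed vertex other than $v$ is held by \B\ on some board. Both $x$ and $y$ are claimed, so $v$ is not nearest to any $u\in H_v(x)\cup H_v(y)$. By Lemma~\ref{TwoBoards}, each such $u$ gives \B\ at least one point in total. On each board he scores at most $(1-\VR(G,t))n$, and the inequality follows.
\end{proof}

\section{Trees}\label{TreesSection}

In this section we prove Theorem~\ref{Trees}. Our tree is made of the two building blocks of the example in~\cite{GMPPR}: a heavy ``head'', and a ``leg'' that carries bunches of leaves at doubling distances. In that example the bunches on the legs are so small that the few which change hands do not matter. We use a single leg with about $8t$ bunches, so that these small gains add up to a constant fraction of the tree.

The reason this helps \B\ is as follows. His last pebble can capture a whole stretch of the leg, so \A\ wants to hold two long stretches. He spends the game wearing down the shorter one and takes the other at the end. Since he chooses the stretch after she has committed herself, she must allow for $t$ rounds of losses in \emph{each} of them. If instead she takes the head and attacks the leg in the same way, she can use each round only once.

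We first analyze a game on a row of weighted positions. Fix $t\ge3$ and put
$$\theta=2t-4,\qquad K=4\theta+3=8t-13 .$$
The \emph{row game} is played on the positions $0,1,\dots,K$. Position $0$ has weight $2t-3$ and all others have weight $1$, so the total weight is $10t-16$. In each of $t$ rounds, \A\ and then \B\ claims a free position. At the end, position $j$ goes to the player who claimed the largest claimed position $k\le j$. Player \B\ will see to it that $0$ is claimed in the first round, so that this is well defined.

\begin{lem}\label{Row}
In the row game, \B\ can hold \A\ to a total weight of at most $3t-4$.
\end{lem}

\begin{proof}
A \emph{gap} is a maximal nonempty interval of free positions. It belongs to the player who claimed the position just before it. When \A\ claims a position in a gap, the part to the left keeps its owner and the part to the right is hers. So each of her moves increases her number of gaps by at most one. We say that \B\ \emph{takes} a gap of \A\ if he claims its first position. The rest of that gap is then his.

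Suppose first that \A\ opens with $0$. After each of her moves she has at most one gap, and \B\ takes it. (Whenever she has no gap, he moves arbitrarily.) She ends with only the positions that she claimed, of weight $(2t-3)+(t-1)=3t-4$.

\paragraph{Strategy:}
Now suppose that \A\ opens elsewhere. Then \B\ claims $0$, and in every later round he takes one of her gaps, if she has any. Thus she has at most one gap after each of his moves, and at most two after each of her own. For $2\le i\le t$, let $s_i$ be the length of the shorter of her two gaps after her $i$-th move, with $s_i=0$ if she has fewer than two. In round $i$, player \B\ chooses as follows, breaking ties arbitrarily.
\begin{itemize}
\item If $i<t$ and $s_i>\theta$, he takes her shorter gap.
\item Otherwise he takes her longest gap.
\end{itemize}

\paragraph{Analysis of the strategy:}
Player \A\ ends with weight $t+s_t$, so it is enough to show that $s_t\le\theta$. If $s_i\le\theta$ for some $i<t$, then \B\ leaves her only a gap of length $s_i$, or none. Should she have two gaps after her next move, one of them is contained in that gap. Hence $s_{i+1}\le s_i$, and so $s_t\le\theta$. We may therefore assume, for a contradiction, that
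$$s_i>\theta\qquad\text{for all } 2\le i\le t .$$

Call a gap of either player \emph{large} if its length is at least $\theta$, and consider the period from just after her second move to just after her last move. A move of \B\ in this period turns a gap longer than $\theta$ into a large gap. A move of \A\ cuts one gap, and the part to the right of her pebble is longer than $\theta$, since it must be one of her two gaps. So the number of large gaps never decreases, and it is at least two.

After her last move there are $(K+1)-(2t-1)=3\theta+1$ free positions. At least $2\theta+2$ of them lie in her two gaps, which leaves no room for a third large gap. Hence there are exactly two large gaps throughout the period.

Let $2\le i<t$. After round $i$, the two large gaps are the gap of \A\ and the gap that \B\ has just taken, which now has length $s_i-1$. Her next move lies in one of them. If it were in her own gap, then both parts would be longer than $\theta$, and there would be three large gaps. So it lies in the other one, and therefore
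$$s_{i+1}\le s_i-2 .$$
After her second move there are $K-2=4\theta+1$ free positions, so $s_2\le2\theta$. It follows that $s_t\le2\theta-2(t-2)=\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trees}]
We realize the row game on a caterpillar.

\paragraph{Construction:}
Take a path with $2^K$ vertices, and mark on it the \emph{hubs} $h_0,\dots,h_K$, in this order, with $\dist(h_i,h_{i+1})=2^i$. Attach $(2t-3)N$ leaves to $h_0$ and $N$ leaves to every other hub, where $N$ is large. Call the resulting tree $T$. The \emph{index} of a vertex $y$ is the largest $i$ such that $h_i$ lies on the path from $h_0$ to $y$.

\paragraph{Strategy:}
Player \B\ imagines a row game. When \A\ claims a vertex of index $i$, he records it as a move to position $i$ if that is free. If not, he records it as a move to $i+1$ if that is a free position, and otherwise as a move to any free position. He then finds his answer $k$ from Lemma~\ref{Row} and claims $h_k$. This vertex is free, because a pebble on $h_k$ would have caused position $k$ to be claimed.

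\paragraph{Analysis of the strategy:}
Suppose that position $j$ goes to \B. Then he has claimed some $k\le j$, and the positions $k+1,\dots,j$ are free at the end. We claim that $h_k$ is strictly closer to $h_j$ than any pebble $y$ of \A\ is. Let $i$ be the index of $y$. Position $i$ is claimed, so one of the following cases occurs.
\begin{itemize}
\item If $i<k$, then the path from $y$ to $h_j$ passes through $h_k$, and $y\ne h_k$.
\item If $i>j$, then $\dist(y,h_j)\ge 2^j>\dist(h_0,h_j)\ge\dist(h_k,h_j)$.
\item If $i=k$, then \B\ claimed $k$ before $y$ was played, since otherwise $y$ would have been recorded as $k$. By the recording rule, either $k=K$ or position $k+1$ is claimed. So $j=k$, and \B\ occupies $h_j$ itself.
\end{itemize}
This proves the claim. Thus \B\ wins all leaves of $h_j$, except those that carry a pebble of~\A.

\paragraph{Counting the gain:}
By Lemma~\ref{Row}, the hubs of the positions that go to \A\ have at most $(3t-4)N$ leaves. Apart from these she can get at most $t$ further leaves and the $2^K$ vertices of the path. Hence
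$$\VR(T,t)\le\frac{(3t-4)N+t+2^K}{(10t-16)N},$$
and the theorem follows by taking $N$ large.
\end{proof}

\section{Graphs with bounded treewidth}\label{TreewidthSection}

We begin with the lower bound of Theorem~\ref{Treewidth}, which follows from~\eqref{half} and the next lemma. The idea of pairing up customers on opposite sides of a location is an old one in spatial voting~\cite{P}.

\begin{lem}\label{Pairing}
If $G$ has treewidth at most $w$, then $\VR(G,1)\ge\frac1{2(w+1)}$.
\end{lem}

\begin{proof}
There is a set $S$ of at most $w+1$ vertices such that every component of $G-S$ has at most $n/2$ vertices~\cite{RS}. Number the vertices $0,\dots,n-1$ so that each component forms an interval, and let $x'=x+\lfloor n/2\rfloor \bmod n$. The vertices $x$ and $x'$ never lie in the same component, so every shortest path between them meets $S$. Choose one such path for each $x$. Some $s\in S$ lies on at least $n/(w+1)$ of the $n$ chosen paths.

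Let \A\ claim $s$, and let $z$ be the answer of \B. If $s$ lies on the path chosen for $x$, then
$$\dist(x,s)+\dist(x',s)=\dist(x,x')\le\dist(x,z)+\dist(x',z).$$
So if one of $x,x'$ is strictly closer to $z$ than to $s$, then the other is strictly closer to $s$. In all cases $x$ and $x'$ together give \A\ at least one point. Each vertex occurs in at most two of these pairs, which proves the lemma.
\end{proof}

The upper bound of Theorem~\ref{Treewidth} is trivial for $w=1$. For $w\ge2$ it is the case $a=b=1$ of the following lemma, which we state for biased games for later use. The construction consists of $w$ parallel legs, which the customers rank cyclically, as in Condorcet's paradox.

\begin{lem}\label{Rails}
Let $1\le a\le b$, $w>a$, $t\ge1$ and $\eps>0$. There is a graph $G$ of treewidth at most $w$ with $\VR_{a:b}(G,t)<\frac1w+\eps$.
\end{lem}

\begin{proof}
Choose an integer $L>2at/\eps$, and put $R=2w+1$ and $M=2wR^L$. For $c\in\mathbb Z_w$, let $\langle c\rangle$ be its representative in $\{0,\dots,w-1\}$.

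\paragraph{Construction:}
For each $i\in\mathbb Z_w$ take a path, called \emph{rail} $i$, from a hub $h_{i,1}$ through hubs $h_{i,2},\dots,h_{i,L}$. The piece between $h_{i,j}$ and $h_{i,j+1}$ has length $R^{j+1}$, so the piece between $h_{i,1}$ and $h_{i,j}$ is shorter than $2R^j$. For each \emph{class} $c\in\mathbb Z_w$ and each \emph{column} $j\in\{1,\dots,L\}$, add a \emph{center} $u_{c,j}$ with $N$ leaves. Join it to each hub $h_{i,j}$ of its column by a new path, a \emph{connector}, of length
$$M+2R^j\langle c-i\rangle .$$

The graph on the hubs and centers has a tree decomposition with bags of size $w+1$. To obtain it, pass from the hubs of one column to those of the next by exchanging them one at a time, and attach for each center a bag consisting of that center and the hubs of its column. Since $w\ge2$, subdividing edges and adding leaves keeps the treewidth at most $w$.

We give every vertex a \emph{type} $(i,j)$, consisting of a rail and a column. The hub $h_{i,j}$, the rail vertices strictly between $h_{i,j}$ and $h_{i,j+1}$, and the inner vertices of the connectors ending at $h_{i,j}$ have type $(i,j)$. The centers of column $j$ and their leaves have type $(0,j)$.

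Let $u=u_{c,\ell}$, and let $y$ have type $(i,j)$ with $j\ne\ell$. Every hub is at distance less than $M+2wR^L=2M$ from $u$. A path from $u$ to $y$ either meets another center, and then has length at least $2M$, or it uses the connector to $h_{i,\ell}$ and continues along rail $i$. This has three consequences.
\begin{enumerate}
\item[(i)] If $j<\ell$, then $h_{i,j+1}$ is strictly closer to $u$ than $y$ is. Indeed, a path of the second kind passes through $h_{i,j+1}$.
\item[(ii)] If $j>\ell$, then every hub $h_{i',1}$ is strictly closer to $u$ than $y$ is. Indeed, $\dist(u,h_{i',1})<M+2wR^\ell$, while a path of the second kind has length at least $M+R^{\ell+1}$.
\item[(iii)] If $c\ne i$, then $h_{i+1,1}$ is strictly closer to $u$ than $y$ is. Indeed, the connector from $u$ to rail $i+1$ is shorter by $2R^\ell$ than the one to rail $i$, and the piece of rail $i+1$ between $h_{i+1,\ell}$ and $h_{i+1,1}$ is shorter than $2R^\ell$.
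\end{enumerate}

\paragraph{Strategy:}
The types of the first $a$ pebbles of \A\ involve fewer than $w$ rails. So one of these pebbles, $y^*$, has a rail $i^*$ such that none of them has rail $i^*+1$. Player \B\ answers $y^*$ by claiming $h_{i^*+1,1}$. He answers every other pebble of \A, in the first round or later, as follows: if its type is $(i,j)$ with $j<L$, he claims $h_{i,j+1}$, provided that this hub is free. Since $b\ge a$, he has enough pebbles to give all answers in the same round. He places the remaining ones arbitrarily.

\paragraph{Analysis of the strategy:}
Let $u=u_{c,\ell}$, where $c\ne i^*$ and no pebble of \A\ has column $\ell$. Let $y$ be a pebble of \A\ closest to $u$, and let $(i,j)$ be its type. If $y=y^*$ or $j>\ell$, then the pebble of \B\ on $h_{i^*+1,1}$ is strictly closer to $u$, by (iii) or (ii). Otherwise $h_{i,j+1}$ is occupied, and it is strictly closer to $u$ by (i). By the choice of $y$, it is occupied by \B. In both cases \B\ wins all leaves of $u$.

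Of the $wL$ centers, we have excluded $L$ of class $i^*$ and at most $atw$ in the columns used by \A. The number of vertices other than the leaves does not depend on $N$. So, for large $N$, her share is less than $\frac1w+\frac{at}{L}+\frac\eps2<\frac1w+\eps$.
\end{proof}

\section{Graphs with bounded degree}\label{DegreeSection}

The one-round bound in~\cite{GMPPR} lets \B\ play on the best neighbor of the opening move, and half of this gain is lost in passing to $t$ rounds. Theorem~\ref{General} allows him to use two neighbors, which makes up for the loss exactly.

\begin{proof}[Proof of Theorem~\ref{Degree}]
Let $v$ be an optimal first move of \A. Assign each vertex $u\ne v$ to a neighbor $x$ of $v$ that lies on a shortest path from $v$ to $u$, so that $u\in H_v(x)$. This partitions $n-1$ vertices into at most $\Delta$ classes. Let $x$ and $y$ be the neighbors with the two largest classes, taking $x=y$ if $v$ has degree one. Then $|H_v(x)\cup H_v(y)|\ge2(n-1)/\Delta$, and Theorem~\ref{General} gives $\VR(G,t)\le1-\frac{n-1}{n\Delta}$.
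\end{proof}

For all $\Delta\ge3$, $t\ge1$ and $\eps>0$, the construction in~\cite[Section~5]{GMPPR} gives arbitrarily large graphs of maximum degree $\Delta$ with $\VR(G,t)\ge1-\frac1\Delta-\eps$. Hence the constant $1/\Delta$ in Theorem~\ref{Degree} is best possible for every number of rounds.

\section{Biased games}\label{BiasSection}

If $a>b$, then \A\ can copy all moves of \B\ and still have pebbles to spare. She uses them to make his last turn, which she cannot copy, nearly worthless. For this we need a result on committee selection. A bound of this form first followed from the work of Jiang, Munagala and Wang~\cite{JMW}. The constant below is due to Charikar, Lassota, Ramakrishnan, Vetta and Wang~\cite[Theorem~2]{CLRVW}, who also record that the problem had been raised in connection with the Voronoi game.

\begin{thm}[\cite{CLRVW}]\label{Committee}
Suppose that each of $n$ voters ranks a finite set of at least $m\ge1$ candidates in a linear order. Then there is a set $S$ of $m$ candidates such that, for every candidate $z$, fewer than $9.8217\,n/m$ voters prefer $z$ to all members of $S$.
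\end{thm}

\begin{proof}[Proof of Theorem~\ref{Bias}]
For $a\le b$, apply Lemma~\ref{Rails} with $w\to\infty$. (The case $a=b=1$ is already in~\cite{GMPPR}.) For $a>b$, the upper bound comes from large complete graphs, where every unclaimed vertex is tied.

For the lower bound we may assume that $(a-b)t\ge2$. Put $m=\lfloor(a-b)t/2\rfloor$, so that $m\ge(a-b)t/3$. Regard the vertices of $G$ both as voters and as candidates, where each voter ranks the candidates by distance and breaks ties arbitrarily. Theorem~\ref{Committee} gives a set $S$ of $m$ vertices such that
\begin{equation}\label{net}
|\{x:\dist(x,z)<\dist(x,S)\}|\le 10n/m\qquad\text{for every vertex } z .
\end{equation}

\paragraph{Strategy:}
Let \B\ play optimally on two boards. The rounds are played alternately on board~1 and board~2, starting with board~1. In each of her turns, \A\ first copies the pebbles that \B\ has just placed on the other board. In this way she copies all of his pebbles except the set $Z$ of his last $b$ pebbles on board~2.

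On board~2 she places her spare pebbles arbitrarily. On board~1 she has at least $(a-b)t\ge2m$ spare pebbles in total. She puts them on vertices of $S$ as long as one of these is free, which takes at most $m$ of them. She places the others greedily, in the following sense. Call a vertex $x$ \emph{covered} if she holds a vertex on board~1 at distance at most $\dist(x,S)$ from $x$. Each greedy pebble goes to a free vertex of board~1 that covers as many uncovered vertices as possible.

\paragraph{Analysis of the strategy:}
At the end of the play, call a vertex $x$ \emph{bad} if for some $z\in Z$ one of the following holds:
\begin{enumerate}
\item[(i)] $\dist(x,z)<\dist(x,S)$;
\item[(ii)] $\dist(x,z)=\dist(x,S)$, the vertex $z$ is free on board~1, and $x$ is not covered.
\end{enumerate}
For a fixed $z$, at most $10n/m$ vertices satisfy (i), by~\eqref{net}. If $r>0$ vertices satisfy (ii), then $z$ was available at each of the at least $m$ greedy steps, and it would have covered at least $r$ new vertices. So each of these steps covered at least $r$ new vertices, and $r\le n/m$. Hence at most $11bn/m$ vertices are bad.

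We show that a vertex $x$ that is not bad gives \A\ at least one point over the two boards. If she holds a vertex nearest to $x$ on board~1, this follows from Lemma~\ref{TwoBoards}, since all pebbles of \B\ on that board were copied. So suppose that she holds none.

Then no $z\in Z$ is nearest to $x$. Suppose otherwise. All vertices of $S$ are claimed and (i) fails, so $\dist(x,z)=\dist(x,S)$. On board~1, the vertex $z$ is not held by \A, by assumption, and it is not held by \B, or she would have copied it to board~2. So $z$ is free on board~1, and $x$ is covered because (ii) fails. But the pebble that covers $x$ is then nearest to $x$, a contradiction.

The other pebbles of \B\ on board~2 are held by \A\ on board~1, so they are not nearest to $x$ either. Every nearest vertex is therefore held by \A\ on board~2 or by \B\ on board~1, and in the latter case she has copied it to board~2. So she wins $x$ outright on board~2.

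On each board she scores at most $\VR_{a:b}(G,t)\,n$. Consequently
$$\VR_{a:b}(G,t)\ \ge\ \frac12-\frac{11b}{2m}\ \ge\ \frac12-\frac{17b}{(a-b)t}. \qedhere$$
\end{proof}

\subsection*{Remarks}

The main question that remains is the exact value of $\inf_{T,t}\VR(T,t)$ over all trees and all numbers of rounds. We suspect that it is $3/10$, but we have not been able to raise the lower bound $1/4$ of~\cite{GMPPR}. We also do not know whether \A\ always gets a third of a tree when $t=3$ or $t=4$.

For large treewidth, the two bounds of Theorem~\ref{Treewidth} differ by a factor of about four. In Theorem~\ref{Bias}, the upper bound $1/2$ is caused by ties. How much is a large bias worth if every customer breaks ties according to a fixed order of the vertices?

\end{document}
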